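\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\gO}{{\mathcal O}}
\newcommand{\gQ}{{\mathcal Q}}

\begin{document}

\title[Borel ideals on ACM components]
{A short proof of the Fl{\o}ystad-Roggero condition on Borel degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Roggero found explicit monomials that lie in every Borel
ideal on a Hilbert scheme component of arithmetically Cohen-Macaulay (ACM)
schemes of codimension two. We derive their theorem from the
Cayley-Hamilton theorem and a divisibility argument, without lifting
equations or resolutions. The same proof gives a necessary condition in
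every higher codimension.
\end{abstract}
\maketitle

\section*{Introduction}

Borel ideals have been a basic tool for studying the Hilbert scheme since
Hartshorne's connectedness theorem \cite{Ha}. In characteristic zero each
component carries at least one of them, and the saturated ones with a given
Hilbert polynomial can be listed. It is much harder to tell which ideals on
the list lie on a given component.

G.~Fl{\o}ystad and M.~Roggero \cite{FR} study this question for the
components of arithmetically Cohen-Macaulay (ACM) subschemes of codimension
two in $\PP^n$, $n\geq 3$. Such a component contains an ideal of
$S=k[x_0,\ldots,x_n]$ of the form
\[ J(a,\bfb)=(x_0^a,\ x_0^{a-1}x_1^{b_1},\ \ldots,\ x_1^{b_a}),
   \qquad 0<b_1<\cdots<b_a. \]
Put $d_0=0$ and $d_s=b_1+\cdots+b_s$. Their main result,
\cite[Thm.~1.5]{FR}, is the following necessary condition.

\medskip
\noindent{\bf Theorem \ref{Main}.}
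{\it Let $n\geq 3$. A saturated Borel ideal which shares an irreducible
component of the Hilbert scheme with $J(a,\bfb)$ contains
$x_0^{a-s}x_1^{d_s}$ for $0\leq s\leq a$.}
\medskip

The proof in \cite{FR} is the only earlier one known to us. By repeated use
of cohomology and base change it shows that the homogeneous ideals near
$J(a,\bfb)$ form a flat family. It lifts the minimal free resolution to this
family, and obtains generators from the Hilbert-Burch theorem. These are
normalized, and a matrix of cofactors eliminates the high powers of $x_0$.
The outcome is a nonzero form of degree $a-s+d_s$ whose degree in $x_0$ is at
most $a-s$. Specializing this form gives the theorem.

From \cite{FR} we keep the idea of producing such a form by a determinant,
and the final specialization. What we remove is the construction of the
family, its resolution and its generators. We work instead with the monomials
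\emph{outside} $J(a,\bfb)$. They remain a basis modulo the ideal of the
generic point of the component. It follows that a certain quotient module
has $d_s$ generators over the polynomials in $x_2,\ldots,x_n$, and the
characteristic polynomial of $x_1$ on these generators gives the form. It is
monic, so there is no nonvanishing to check. All we use about the Hilbert
scheme is its embedding in a Grassmannian.

The statement about the basis, Lemma \ref{Basis}, is known from the theory of
marked schemes: see Bertone, Cioffi and Roggero \cite[Rem.~3.10]{BCR}, and
Bertone, Cioffi, Orth and Seiler \cite[Sec.~3]{BCOS}. We do not use that
theory, and prove the lemma in a few lines by the familiar argument that
extends sections across codimension two. The determinant trick is the one in
the usual proof of the Cayley-Hamilton theorem \cite[Thm.~4.3]{Ei}. In the
language of M.~Green \cite{Gr}, our characteristic polynomial lies in a
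partial elimination ideal. For sufficiently general complete intersections of
codimension two, these ideals are described by minors in \cite{Gr} and
\cite{CS}.

\medskip
Section 1 contains the whole proof. In Section 2 we show that the hypotheses
are needed, and carry the argument over to higher codimension. The sufficient
conditions of \cite{FR} for curves on a quadric are not treated here.

\section{The necessary condition}

In this section we find a monomial basis for the coordinate ring at the
generic point of a component through $J(a,\bfb)$, and then deduce the theorem.

The field $k$ is arbitrary. By a \emph{Borel ideal} we mean a strongly stable
ideal: a monomial ideal $J$ such that $x_jm\in J$ implies $x_im\in J$ for all
monomials $m$ and all $i<j$. In characteristic zero, the setting of
\cite{FR}, these are exactly the Borel fixed ideals \cite[Sec.~15.9]{Ei}.

\subsection{The generic ideal of a component}
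A point $h$ of the Hilbert scheme, with residue field $k(h)$, corresponds to a
saturated homogeneous ideal $I_h\subseteq S\otimes_k k(h)$. By Grothendieck's
construction \cite{Gro}, for all large $r$ the Hilbert scheme is embedded in a
Grassmannian by $h\mapsto (I_h)_r$. So it carries a quotient vector bundle
$S_r\otimes\gO\to\gQ_r$ whose fibre at $h$ is $(S_r\otimes k(h))/(I_h)_r$.

Fix an irreducible component $H$. Let $K$ be the residue field of its generic
point, and let $I\subseteq P=K[x_0,\ldots,x_n]$ be the saturated ideal of that
point. We start with a standard form of semicontinuity.

\begin{lemma}\label{Support}
Let $M$ be a saturated monomial ideal on $H$. Then every nonzero form in $I$
involves a monomial of $M$.
\end{lemma}

\begin{proof}
Let $V\subseteq S_d$ be the span of the monomials of degree $d$ outside $M$.
For large $r\geq d$, multiplication gives a map of vector bundles
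\[ V\otimes\gO\longrightarrow
   \mathcal{H}om(S_{r-d}\otimes\gO,\gQ_r). \]
Since $I_h$ is saturated, the kernel on the fibre at $h$ is
$(V\otimes k(h))\cap I_h$. This is zero at the point $M$. Having maximal rank
is an open condition, so it is also zero at the generic point of $H$.
\end{proof}

Now suppose that $J(a,\bfb)$ is on $H$. Put $T=K[x_2,\ldots,x_n]$, and let
$F\subseteq P$ be the $K$-span of the monomials outside $J(a,\bfb)$. This is
the free $T$-module on the finite set
\[ B=\{\,x_0^{a-i}x_1^j \mid 1\leq i\leq a,\ 0\leq j<b_i\,\}. \]

\begin{lemma}\label{Basis}
If $n\geq 3$, then $P=I\oplus F$.
\end{lemma}

\begin{proof}
Lemma \ref{Support} with $M=J(a,\bfb)$ gives $I\cap F=0$. As $I$ and
$J(a,\bfb)$ have the same Hilbert polynomial, $P_t=I_t\oplus F_t$ for all
large $t$.

Let $f\in P$ be any form. For $r$ large there are then $g_2,\ldots,g_n\in F$
with $x_i^rf\equiv g_i \pmod I$. The difference $x_2^rg_i-x_i^rg_2$ is in
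$I\cap F$, so
\[ x_2^rg_i=x_i^rg_2, \qquad i=2,\ldots,n. \]
The case $i=3$ shows that $g_2=x_2^rg$ for some $g\in F$. Hence $g_i=x_i^rg$,
and $x_i^r(f-g)\in I$, for all $i\geq 2$. Since $B$ is finite,
$F_t\subseteq(x_2^r,\ldots,x_n^r)$ for large $t$, and therefore
\[ P_t\cdot(f-g)=(I_t+F_t)\cdot(f-g)\subseteq I. \]
As $I$ is saturated, $f-g\in I$.
\end{proof}

\subsection{Borel ideals on the component}

\begin{theorem}[Fl{\o}ystad-Roggero]\label{Main}
Let $n\geq 3$. A saturated Borel ideal $J$ which shares an irreducible
component $H$ of the Hilbert scheme with $J(a,\bfb)$ contains
$x_0^{a-s}x_1^{d_s}$ for $0\leq s\leq a$.
\end{theorem}

\begin{proof}
Let $L\subseteq P$ be the span of the monomials of degree less than $a-s$ in
$x_0$, and consider the graded $T[x_1]$-module $N=P/(I+L)$. Exactly $d_s$
elements of $B$ lie outside $L$, say $m_1,\ldots,m_{d_s}$. By Lemma
\ref{Basis} they generate $N$ over $T$. So in $N$ we have
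\[ x_1m_i=\sum_j c_{ij}m_j, \]
with $c_{ij}\in T$ zero or homogeneous of degree $1+\deg m_i-\deg m_j$. The
characteristic polynomial
\[ \chi=\det(x_1\delta_{ij}-c_{ij})\in T[x_1] \]
is a form of degree $d_s$, monic in $x_1$. Multiplying the relations by the
adjugate matrix gives $\chi N=0$. (If $s=0$, then $N=0$ and $\chi=1$.) In
particular $\chi$ kills the class of $x_0^{a-s}$, so $I$ contains a form
\[ G=x_0^{a-s}\chi-\ell, \qquad \ell\in L_{a-s+d_s}. \]
The coefficient of $x_0^{a-s}x_1^{d_s}$ in $G$ is $1$, so $G\neq0$.

By Lemma \ref{Support} with $M=J$, some monomial of $G$ is in $J$. It has
degree $a-s+d_s$, and its degree in $x_0$ is some $e\leq a-s$. Replace each of
its factors $x_2,\ldots,x_n$ by $x_1$, and then replace $a-s-e$ factors $x_1$
by $x_0$. Since $J$ is Borel, the resulting monomial $x_0^{a-s}x_1^{d_s}$ is
in $J$.
\end{proof}

\section{Examples and an extension}

We first comment on the hypotheses of Theorem \ref{Main}, and then record
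what its proof gives in other codimensions.

\subsection{The hypotheses}
The conditions that $n\geq3$ and that $J$ is saturated are left implicit in
the statement of \cite[Thm.~1.5]{FR}. The first enters there through
\cite[Prop.~1.1]{FR}, and the second in the last step of the proof. Neither
can be dropped.

\begin{example}
The truncation $J(a,\bfb)_{\geq a+1}$ is a Borel ideal defining the same
scheme as $J(a,\bfb)$, but it does not contain $x_0^a$.
\end{example}

\begin{example}
Let $n=2$. The Hilbert scheme of three points in the plane is irreducible
\cite{Fo}. It contains both $J(1,(3))=(x_0,x_1^3)$ and the saturated Borel
ideal $(x_0,x_1)^2$, and the latter does not contain $x_0$.
\end{example}

\subsection{Higher codimension}
Let $2\leq c\leq n-1$. Let $M$ be a proper ideal generated by monomials in
$x_0,\ldots,x_{c-1}$ and containing a power of each of these variables. It is
ACM of codimension $c$. Let $B$ be the finite set of monomials in
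$x_0,\ldots,x_{c-1}$ outside $M$.

Call $(\beta_0,\ldots,\beta_{c-2})$ the \emph{head} of the monomial
$x_0^{\beta_0}\cdots x_n^{\beta_n}$. For $\alpha,\beta\in{\mathbb N}^{c-1}$
write $\beta\prec\alpha$ if $\beta\neq\alpha$ and
\[ \beta_0+\cdots+\beta_i\leq\alpha_0+\cdots+\alpha_i,
   \qquad i=0,\ldots,c-2. \]
Let $d(\alpha)$ be the number of monomials in $B$ whose head is not
$\prec\alpha$.

\begin{proposition}
A saturated Borel ideal $J$ which shares an irreducible component $H$ of the
Hilbert scheme with $M$ contains
\[ u=x_0^{\alpha_0}\cdots x_{c-2}^{\alpha_{c-2}}\,x_{c-1}^{d(\alpha)} \]
for every $\alpha\in{\mathbb N}^{c-1}$.
\end{proposition}

Theorem \ref{Main} is the case $c=2$, $M=J(a,\bfb)$ and $\alpha=(a-s)$.

\begin{proof}
Put $T=K[x_c,\ldots,x_n]$. The proof of Lemma \ref{Basis}, with
$x_c,x_{c+1}$ in the roles of $x_2,x_3$, shows that $B$ generates $P/I$ over
$T$. Let $L$ be the span of the monomials with head $\prec\alpha$. Then
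$P/(I+L)$ is a graded $T[x_{c-1}]$-module with $d(\alpha)$ homogeneous
generators over $T$. As before it is killed by a form $\chi\in T[x_{c-1}]$ of
degree $d(\alpha)$, monic in $x_{c-1}$. So $I$ contains a nonzero form
\[ x_0^{\alpha_0}\cdots x_{c-2}^{\alpha_{c-2}}\chi-\ell,\qquad \ell\in L, \]
and by Lemma \ref{Support} one of its monomials $v$ is in $J$.

Now $\deg v=\deg u$, and the head of $v$ is $\alpha$ or $\prec\alpha$. Hence
for every $i$ the degree of $v$ in $x_0,\ldots,x_i$ is at most that of $u$.
Write both monomials as products of variables with weakly increasing indices.
Each factor of $u$ then has index at most that of the corresponding factor of
$v$. Since $J$ is Borel, $u\in J$.
\end{proof}

\end{document}
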